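\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\title[The Nakai--Moishezon criterion for the $J$-equation]{The Nakai--Moishezon criterion for the $J$-equation via Yau's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Song proved a Nakai--Moishezon criterion for the existence of a subsolution of the $J$-equation near a compact analytic variety, and deduced the conjecture of Lejmi--Sz\'ekelyhidi. We give a short proof of this criterion in full generality. The only equation solved in the proof is the Monge--Amp\`ere equation of the Calabi conjecture. A convexity argument in $\mathbb R^k$ takes the place of the twisted $J$-equation, the continuity method and the concentration of mass.
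\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$, and let $\alpha$, $\beta$ be K\"ahler classes scaled so that
\begin{equation}\label{norm}
\alpha^n=\alpha^{n-1}\cdot\beta .
\end{equation}
Given a K\"ahler form $\chi\in\beta$, the $J$-equation of Donaldson \cite{Do} and X.X. Chen \cite{ChX} asks for a K\"ahler form $\omega\in\alpha$ with
\begin{equation}\label{jeq}
\omega^n=\omega^{n-1}\wedge\chi ,
\end{equation}
that is, $\tr_\omega\chi=n$. Song--Weinkove \cite{SW} showed that a solution exists exactly when $\alpha$ contains a \emph{subsolution}, by which we mean a K\"ahler form $\omega$ with
\begin{equation}\label{cone}
n\omega^{n-1}-(n-1)\omega^{n-2}\wedge\chi>0 .
\end{equation}

Lejmi--Sz\'ekelyhidi \cite{LS} conjectured that the existence of a subsolution is decided by intersection numbers on subvarieties, as the K\"ahler condition is in the theorem of Demailly--P\u aun \cite{DP}. Collins--Sz\'ekelyhidi \cite{CS} confirmed this for toric manifolds, G. Chen \cite{ChG} under a uniform version of the numerical condition, and Datar--Pingali \cite{DaP} for projective manifolds. Song obtained the general case from the following theorem \cite[Theorem 1.1]{So}, of which we give a new proof.

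\begin{theorem}\label{main}
Let $X$ be a compact analytic variety of dimension $n$ in a K\"ahler manifold $\cM$, and let $\alpha$, $\beta$ be K\"ahler classes on a neighborhood of $X$. Assume that
\begin{equation}\label{top}
\alpha^{n-1}\cdot\beta\cdot X'\le\alpha^n\cdot X'
\end{equation}
for each $n$-dimensional irreducible component $X'$ of $X$. The following are equivalent.
\begin{enumerate}
\item Every analytic subvariety $Z\subset X$ of dimension $m$, $1\le m<n$, satisfies
$$(n\alpha^m-m\alpha^{m-1}\cdot\beta)\cdot Z>0 .$$
\item Whenever $\chi\in\beta$ is a K\"ahler form on a neighborhood of $X$, some K\"ahler form $\omega\in\alpha$ satisfies \eqref{cone} on a possibly smaller neighborhood of $X$ in $\cM$.
\end{enumerate}
\end{theorem}

The variety $X$ may be singular and reducible, and $\cM$ need not be compact. Taking $\cM=X$ and applying \cite{SW}, one obtains the conjecture.

\begin{corollary}
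On a compact K\"ahler manifold with the normalization \eqref{norm}, equation \eqref{jeq} has a smooth solution if and only if condition (1) of Theorem \ref{main} holds.
\end{corollary}

The proofs in \cite{ChG, So} first construct a current which is a strict subsolution in a weak sense, and then smooth it by induction on the dimension. The construction of the current is the long part. It requires the solvability of a twisted $J$-equation, a continuity method on each subvariety, and a concentration of mass along the diagonal of a product, carried out in \cite{So} for degenerating metrics. Recently Fu--Li--Zhang--Zhang \cite{FLZZ} proved numerical criteria for a much larger class of equations, using a different concentration of mass and a duality of Lamari type \cite{La}. Their argument retains the continuity method and the existence theory for the equation in question.

Our starting point is that, by Yau's theorem, every positive volume form $\Omega$ of mass one on a compact K\"ahler manifold equals $\omega^n/\alpha^n$ for some $\omega\in\alpha$. For this $\omega$,
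$$\int_X(\tr_\omega\chi)\,\Omega=n\,\frac{\alpha^{n-1}\cdot\beta}{\alpha^n}.$$
Since the trace is convex in $\omega$, the quantifiers can be exchanged, and a single current obeys this bound for all $\Omega$ at once. Mixing a little of $\chi^n$ into $\Omega$ gives the strict inequality needed when equality holds in \eqref{top}. No hypothesis on subvarieties enters this step, so no continuity method is needed and the step applies directly on a resolution of singularities.

The idea of fitting a Monge--Amp\`ere equation to a dual test object is due to Chiose \cite{Chi} and Popovici \cite{Po}. The closest earlier work is that of Liu \cite{Liu}, whose results include the existence of a current with trace bounded by the slope, that is, the case $m<n$ of Theorem \ref{weak} below. He derives it from Monge--Amp\`ere equations and a duality with Gauduchon metrics, but uses Chen's concentration of mass to obtain a strict subsolution. What we add is the direct minimax argument, the strict gain in Lemma \ref{average}, and the resulting proof of Theorem \ref{main}. The smoothing step is a condensed form of the method of B\l ocki--Ko\l odziej \cite{BK}, as adapted in \cite{ChG, So}, and we prove it in full. Apart from textbook facts on currents and plurisubharmonic functions, we rely only on the theorems of Yau, Siu and Hironaka.

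In \S2 we state these three theorems and prove some elementary lemmas. The current is constructed in \S3 and smoothed in \S4. The induction is carried out in \S5.

\section{Set-up}

This section collects the tools for the proof. Both conditions of Theorem \ref{main} hold trivially when $n=1$, so we fix $n\ge2$ throughout. We use the following classical results.

\medskip

\noindent{\bf Yau's theorem} \cite{Y}. On a compact connected K\"ahler manifold of dimension $m$, let $\alpha$ be a K\"ahler class and $\Omega$ a smooth positive volume form of mass one. Then $\omega^m/\alpha^m=\Omega$ for some K\"ahler form $\omega\in\alpha$.

\medskip

\noindent{\bf Siu's theorem} \cite{Siu}. The Lelong numbers $\nu(T,x)$ of a closed positive $(1,1)$-current $T$ do not depend on coordinates, and $\{x:\nu(T,x)\ge\lambda\}$ is analytic for each $\lambda>0$.

\medskip

\noindent{\bf Hironaka's theorem} \cite{H, BM}. Let $Z$ be a compact analytic subset of a manifold with a K\"ahler class $\alpha$. There are a nowhere dense analytic subset $S\subset Z$ containing the singular set, a compact complex manifold $Y$ with one connected component for each irreducible component of $Z$, and a holomorphic map $\pi:Y\to Z$ which is biholomorphic over $Z\setminus S$. Moreover, $\pi^{-1}(S)$ is the support of an effective real divisor $D$ such that $\pi^*\alpha-t[D]$ is a K\"ahler class for all small $t>0$.

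\medskip

Here $Y$ is the strict transform of $Z$ under finitely many blow-ups with smooth compact centers. The last assertion is the usual consequence of the fact that, after each blow-up, the pull-back of a K\"ahler class minus a small multiple of the exceptional divisor is K\"ahler.

\begin{definition}
Let $A$, $B$ be positive definite hermitian forms on a complex vector space. Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $A^{-1}B$, followed by zeros. We put
$$\cP_B(A)=\mu_1+\dots+\mu_{n-1}=\max_{\dim W\le n-1}\tr_{A|_W}(B|_W).$$
If $A$ is hermitian but not positive definite, we put $\cP_B(A)=+\infty$.
\end{definition}

The second equality is Ky Fan's maximum principle. In dimension less than $n$, $\cP$ is the full trace. In dimension $n$ it is the operator used in \cite{ChG}. We identify hermitian forms with real $(1,1)$-forms.

\begin{lemma}\label{linear}
The operator $\cP$ has the following properties.
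\begin{enumerate}
\item $\cP_B(A)$ is convex, nonincreasing and homogeneous of degree $-1$ in $A$. It is nondecreasing and homogeneous of degree $1$ in $B$. It does not increase under restriction to a subspace.
\item The set $\{A:\cP_B(A)\le a\}$ is closed. If $A$ belongs to it and $0\le\delta<1/a$, then $\cP_B(A-\delta B)\le a/(1-a\delta)$.
\item In dimension at least $n$, we have $nA^{n-1}-(n-1)A^{n-2}\wedge B>0$ if and only if $\cP_B(A)<n$, for $A>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The trace $\tr(A^{-1}B)$ is a sum of terms $b^*A^{-1}b=\max_\xi\,(2\operatorname{Re}b^*\xi-\xi^*A\xi)$, so it is convex and nonincreasing in $A$. Taking the maximum over $W$ gives (1). If $\cP_B(A)\le a$, then $B\le aA$, which gives (2). For (3), diagonalize $A=\sum e_i$ and $B=\sum\mu_ie_i$, where $e_i=\sqrt{-1}dz_i\wedge d\bar z_i$. Then
$$nA^{n-1}-(n-1)A^{n-2}\wedge B=(n-1)!\sum_{|I|=n-1}\Big(n-\sum_{i\in I}\mu_i\Big)\bigwedge_{i\in I}e_i .$$
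This form is strictly positive, in the weak or the strong sense, exactly when all its coefficients are.
\end{proof}

The next lemma is Richberg's patching construction.

\begin{lemma}\label{patch}
Let $\{B_j\}$ be a finite open cover of a complex manifold, let $f_j$ be smooth near $\overline B_j$, and let $\tau>0$. Suppose that each $x\in\partial B_j$ lies in some $B_i$ with $f_i(x)>f_j(x)+\tau$. Then there is a global smooth function $f$ such that:
\begin{enumerate}
\item at each point $x$, $\ddbar f$ dominates a convex combination of the forms $\ddbar f_j$ with $x\in B_j$;
\item if $x\in B_i$ and $f_i(x)>f_j(x)+\tau$ for all $j\ne i$ with $x\in\overline B_j$, then $f=f_i$ near $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f(x)$ be the regularized maximum, with parameter $\tau/2$, of the numbers $f_j(x)$ with $x\in B_j$ \cite[Lemma I.5.18]{De}. The regularized maximum ignores any entry that is smaller than another by at least $\tau$. So near each point $f$ is the regularized maximum of a fixed list of smooth functions, and (2) holds. The regularized maximum is smooth and convex, and its partial derivatives are nonnegative with sum one. The chain rule gives (1).
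\end{proof}

Finally, we pass from a subvariety to its neighborhood by the standard device of adding a large Hessian in the normal directions (cf. \cite{DP, So}).

\begin{lemma}\label{extend}
Let $\omega_0$, $\chi$ be K\"ahler forms on $\cM$, and let $S\subset Z$ be compact analytic subsets with $Z\setminus S$ smooth. Let $v$ be smooth on a neighborhood of $S$ in $\cM$, with $\cP_\chi(\omega_0+\ddbar v)<n$. Let $\varphi\in C^\infty(Z\setminus S)$ agree with $v$ near $S$ and satisfy $\cP_\chi(\omega_0+\ddbar\varphi)<n$ on the manifold $Z\setminus S$. Then there is a smooth function $\psi$ with $\cP_\chi(\omega_0+\ddbar\psi)<n$ on a neighborhood of $Z$ in $\cM$.
\end{lemma}

\begin{proof}
By a partition of unity, extend $\varphi$ to a smooth function $\Phi$ on $\cM$ which equals $v$ near $S$. Cover $Z$ by finitely many open sets on which its ideal has generators $g_{k1},g_{k2},\dots$. Put $h=\sum_{k,l}\zeta_k|g_{kl}|^2$, where the $\zeta_k\ge0$ are cut-off functions in these sets with $\sum\zeta_k>0$ on $Z$. At points of $Z$,
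$$H:=\ddbar h=\sum_{k,l}\zeta_k\sqrt{-1}\,dg_{kl}\wedge d\bar g_{kl}\ge0 ,$$
and the kernel of $H$ at $x\in Z\setminus S$ is $K=T_xZ$. Write $A=\omega_0+\ddbar\Phi$. The sets
$$G_t=\{x\in Z:\cP_\chi(A+tH)(x)<n\},\qquad t\ge0,$$
where $\cP$ is computed on $T_x\cM$, are open in $Z$, increase with $t$, and contain $S$.

Let $x\in Z\setminus S$. Since $A|_K>0$, we have $T_x\cM=K\oplus N$ with $N$ the $A$-orthogonal complement of $K$. In this splitting $A+tH=A|_K\oplus(A+tH)|_N$, and $H|_N>0$. Hence $A+tH>0$ for large $t$, and its inverse tends to $(A|_K)^{-1}\oplus0$. It follows that $\cP_\chi(A+tH)\to\cP_{\chi|_K}(A|_K)<n$. So the $G_t$ cover $Z$, and by compactness $Z=G_t$ for some $t$. Take $\psi=\Phi+th$.
\end{proof}

\section{A weak subsolution from Yau's theorem}

In this section $Y$ is a compact connected K\"ahler manifold of dimension $m$ with $1\le m\le n$. We let $\alpha$, $\beta$ be arbitrary K\"ahler classes on $Y$ and $\chi\in\beta$ a K\"ahler form. Define
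\begin{equation}\label{sigma}
s=m\,\frac{\alpha^{m-1}\cdot\beta}{\alpha^m},\qquad
\varepsilon=\min\Big\{\frac12,\ \frac{\beta^m}{(2s)^m\alpha^m}\Big\},\qquad
\sigma(\alpha,\beta)=\begin{cases}s,&m<n,\\(1-\varepsilon)s,&m=n.\end{cases}
\end{equation}

As in \cite{ChG}, we interpret bounds on $\cP$ for currents through local convolutions. Fix a smooth radial function $\rho\ge0$ of integral one, supported in the unit ball of $\mathbb C^m$, and let $\rho_r(z)=r^{-2m}\rho(z/r)$.

\begin{definition}\label{weakdef}
A closed positive $(1,1)$-current $T$ on $Y$ satisfies $\cP_\chi(T)\le a$ if, for every $b>a$ and every compact subset $K$ of a coordinate chart, $\cP_\chi(T*\rho_r)\le b$ on $K$ for all small $r>0$.
\end{definition}

By monotonicity, this condition persists when a closed positive current is added to $T$. The goal of the section is the following result.

\begin{theorem}\label{weak}
The class $\alpha$ contains a closed positive current $T$ with $\cP_\chi(T)\le\sigma(\alpha,\beta)$.
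\end{theorem}

Write $\sigma=\sigma(\alpha,\beta)$. We first obtain the bound on average against one volume form.

\begin{lemma}\label{average}
For every smooth positive volume form $\Omega$ of mass one, there is a K\"ahler form $\omega\in\alpha$ with $\int_Y\cP_\chi(\omega)\,\Omega\le\sigma$.
\end{lemma}

\begin{proof}
Every K\"ahler form $\omega\in\alpha$ satisfies
\begin{equation}\label{mean}
\int_Y(\tr_\omega\chi)\,\frac{\omega^m}{\alpha^m}=s .
\end{equation}
If $m<n$, it therefore suffices to solve $\omega^m/\alpha^m=\Omega$. If $m=n$, we solve instead
$$\frac{\omega^n}{\alpha^n}=(1-\varepsilon)\,\Omega+\varepsilon\,\frac{\chi^n}{\beta^n}.$$
Let $\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $\chi$ with respect to $\omega$, and put $P=\cP_\chi(\omega)$. Then $\tr_\omega\chi=P+\mu_n$, and by the choice of $\varepsilon$,
$$\mu_n\frac{\omega^n}{\alpha^n}=\frac1{\mu_1\cdots\mu_{n-1}}\,\frac{\chi^n}{\alpha^n}\ge\varepsilon\,\frac{(2s)^n}{P^{n-1}}\,\frac{\chi^n}{\beta^n}.$$
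Substituting in \eqref{mean}, we get
$$s\ge(1-\varepsilon)\int_YP\,\Omega+\varepsilon\int_Y\Big(P+\frac{(2s)^n}{P^{n-1}}\Big)\frac{\chi^n}{\beta^n}.$$
In the last bracket, the first term is at least $2s$ where $P\ge2s$, and the second is at least $2s$ where $P\le2s$. Hence
$$\int_YP\,\Omega\le\frac{1-2\varepsilon}{1-\varepsilon}\,s\le(1-\varepsilon)s. \qedhere$$
\end{proof}

Next we exchange the quantifiers, as in von Neumann's minimax theorem.

\begin{lemma}\label{minimax}
There are K\"ahler forms $\omega_k\in\alpha$ such that
$$\limsup_{k\to\infty}\int_Y\cP_\chi(\omega_k)\,\Omega\le\sigma$$
for every continuous volume form $\Omega\ge0$ of mass one.
\end{lemma}

\begin{proof}
Choose smooth positive volume forms $\Omega_1,\Omega_2,\dots$ of mass one which are $C^0$-dense among all $\Omega$ as in the statement. Fix $k$. Let $\mathcal C$ be the set of $a\in\mathbb R^k$ for which some K\"ahler form $\omega\in\alpha$ satisfies
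$$\int_Y\cP_\chi(\omega)\,\Omega_i\le a_i,\qquad i=1,\dots,k.$$
This set is nonempty, and it is convex because $\cP_\chi$ is convex.

We claim that $\mathcal C$ contains $q=(\sigma+\frac1k,\dots,\sigma+\frac1k)$. If not, there is a nonzero $t\in\mathbb R^k$ with $t\cdot a\ge t\cdot q$ for all $a\in\mathcal C$. Since $\mathcal C$ is stable under increasing any coordinate, all $t_i\ge0$, and we may assume $\sum t_i=1$. Then
$$\int_Y\cP_\chi(\omega)\sum_it_i\Omega_i\ge\sigma+\frac1k$$
for every K\"ahler form $\omega\in\alpha$, contrary to Lemma \ref{average}.

Let $\omega_k$ be a form showing that $q\in\mathcal C$. The conclusion then holds for each $\Omega_i$. Given any $\Omega$ and $\delta>0$, we approximate the strictly positive form $(\Omega+\delta\Omega_1)/(1+\delta)$ to find $i$ with $\Omega\le(1+\delta)^2\Omega_i$. Letting $\delta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
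The forms $\omega_k$ all have the same mass with respect to $\chi$. After passing to a subsequence, they converge weakly to a closed positive current $T\in\alpha$. Let $K$ be a compact subset of a chart and $b>\sigma$. For small $r$ we have $\chi(x)\le(b/\sigma)\chi(y)$, as matrices, whenever $x\in K$ and $|x-y|\le r$. By Jensen's inequality,
$$\cP_\chi(\omega_k*\rho_r)(x)\le\int\cP_{\chi(x)}(\omega_k(y))\,\rho_r(x-y)\,dy\le\frac b\sigma\int\cP_\chi(\omega_k)(y)\,\rho_r(x-y)\,dy .$$
Fix $x$ and $r$, and let $k\to\infty$. The upper limit of the right side is at most $b$ by Lemma \ref{minimax}, and $\omega_k*\rho_r(x)\to T*\rho_r(x)$. Lemma \ref{linear}(2) gives $\cP_\chi(T*\rho_r)(x)\le b$.
\end{proof}

\section{Gluing argument}

In this section we smooth a weak subsolution away from an analytic set, and replace it near that set by a prescribed smooth potential. The method is that of \cite{BK, ChG, So}. We keep $Y$ and $\chi$ as in \S3.

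\begin{theorem}\label{glue}
Let $T=\omega_0+\ddbar u$ be a closed positive current on $Y$, with $\omega_0$ smooth, such that $\cP_\chi(T)\le a<n$. Let $\Sigma\subset Y$ be a set, possibly empty, on which $\nu(T,\cdot)$ has a positive lower bound. Then there is a proper analytic subset $E\supset\Sigma$ of $Y$ with the following property. For every smooth function $v$ on a neighborhood $U$ of $E$, there is $\varphi\in C^\infty(Y)$ such that:
\begin{enumerate}
\item at each point $x$, the form $\omega_0+\ddbar\varphi$ dominates a convex combination of forms $A$ with $\cP_\chi(A)<n$ and, if $x\in U$, of the form $\omega_0+\ddbar v$;
\item $\varphi=v$ near $\Sigma$.
\end{enumerate}
\end{theorem}

Choose finitely many coordinate balls $\{|z_j|<5\}$, indexed by $j\ge1$, such that the sets $\{|z_j|<1\}$ cover $Y$. Put $B_j=\{|z_j|<2\}$. Write $\omega_0=\ddbar p_j$ in the $j$-th ball, with $p_j$ smooth and normalized so that the plurisubharmonic function $w_j=u+p_j$ is negative on $\{|z_j|\le4\}$. For $0<r<1$ define, near $\overline B_j$,
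$$u_{j,r}=w_j*\rho_r-p_j,\qquad \nu_{j,r}=\frac{w_j*\rho_r}{\log r},$$
with the convolution taken in the coordinates $z_j$. Thus
\begin{equation}\label{ujr}
\omega_0+\ddbar u_{j,r}=T*\rho_r,\qquad u_{j,r}=\nu_{j,r}\log r-p_j .
\end{equation}

\begin{lemma}\label{compare}
The following hold.
\begin{enumerate}
\item As $r$ decreases to $0$, $\nu_{j,r}$ decreases pointwise on $\overline B_j$ to $\nu(T,\cdot)$.
\item There is $C_0>0$ such that $u_{j,r}-u_{i,r}\le C_0(\nu_{j,r}+r)$ on $\overline B_i\cap\overline B_j$ for all $i,j$ and all small $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $g(t)=w_j*\rho_{e^t}(x)$ is convex on $(-\infty,0]$, and its slope at $-\infty$ is the Lelong number. Since $g(0)\le0$, both terms of
$$\frac{g(t)}t=\frac{g(t)-g(0)}t+\frac{g(0)}t$$
are nondecreasing in $t<0$.

(2) Let $x\in\overline B_i\cap\overline B_j$. We work in the coordinates $z_j$, and all constants are independent of $x$ and $r$. For $t\le 1$ let $M(t)$ be the maximum of $w_j$ on the closed ball $B(x,t)$. It is negative, nondecreasing, and convex in $\log t$.

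Convolution at $x$ in the coordinates $z_i$ is integration against a probability measure $\kappa$. For some constant $L\ge1$, this measure is supported in $B(x,Lr)$ and has density at most $Lr^{-2m}$. Assume $3Lr<1$. Since $w_i-w_j=p_i-p_j$ is smooth and $w_j*\rho_r(x)\le M(3Lr)$,
$$u_{j,r}(x)-u_{i,r}(x)\le\int\big(M(3Lr)-w_j\big)\,d\kappa+Cr .$$
Pick $y\in B(x,r)$ with $w_j(y)=M(r)$. We have $B(x,Lr)\subset B(y,2Lr)\subset B(x,3Lr)$, and the integrand is nonnegative on the largest ball. So the integral is at most a constant times the average of the integrand over $B(y,2Lr)$. By the sub-mean value inequality at $y$, this average is at most $M(3Lr)-M(r)$. Finally, convexity gives
$$\frac{M(3Lr)-M(r)}{\log(3L)}\le\frac{M(1)-M(r)}{-\log r}\le\frac{M(r)}{\log r}\le\nu_{j,r}(x). \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{glue}]
By \eqref{ujr}, Definition \ref{weakdef} and Lemma \ref{linear}(2), there is $\tau>0$ such that, for all small $r$, the functions
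$$f_j=u_{j,r}-\tau|z_j|^2,\qquad j\ge1,$$
satisfy $\cP_\chi(\omega_0+\ddbar f_j)<n$ on $\overline B_j$. Choose $\lambda>0$ such that $3C_0\lambda\le\tau$ and $\nu(T,\cdot)\ge3\lambda$ on $\Sigma$. Put
$$E=\{x\in Y:\nu(T,x)\ge\lambda\}.$$
This set is analytic by Siu's theorem, and it is proper because $u=-\infty$ on it.

Given $U$ and $v$, choose an open set $B_0$ with $E\subset B_0\Subset U$, and put
$$f_0=v+2\lambda\log r .$$
For $r$ sufficiently small we have $C_0r<\tau$, and the following hold for all $j\ge1$.
\begin{enumerate}
\item[(a)] $\nu_{j,r}<\lambda$ on $\overline B_j\setminus B_0$.
\item[(b)] On $\overline B_0\cap\overline B_j$, we have $f_j>f_0+\tau$ where $\nu_{j,r}\le\lambda$, and $f_0>f_j+\tau$ where $\nu_{j,r}\ge3\lambda$.
\end{enumerate}
Indeed, by Lemma \ref{compare}(1) the relatively open sets $\{\nu_{j,r}<\lambda\}$ increase as $r\to0$ and cover the compact set $\overline B_j\setminus B_0$. This gives (a). Statement (b) holds because, by \eqref{ujr}, $f_j-f_0$ differs from $(\nu_{j,r}-2\lambda)\log r$ by a bounded function independent of $r$.

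Fix such an $r$. We check the hypothesis of Lemma \ref{patch} for $\{B_j,f_j\}_{j\ge0}$. Let $x\in\partial B_j$, and choose $i\ge1$ with $|z_i(x)|<1$.
\begin{itemize}
\item If $j=0$, then $\nu_{i,r}(x)<\lambda$ by (a), so $f_i(x)>f_0(x)+\tau$ by (b).
\item If $j\ge1$ and $\nu_{j,r}(x)\ge3\lambda$, then $x\in B_0$ by (a), and $f_0(x)>f_j(x)+\tau$ by (b).
\item If $j\ge1$ and $\nu_{j,r}(x)<3\lambda$, then, since $|z_j(x)|=2$, Lemma \ref{compare}(2) gives
$$f_i(x)-f_j(x)\ge3\tau-C_0(3\lambda+r)>\tau .$$
\end{itemize}
Let $f$ be the function given by Lemma \ref{patch}, and put $\varphi=f-2\lambda\log r$. Property (1) follows from Lemma \ref{patch}(1). On $\Sigma\cap\overline B_j$ we have $\nu_{j,r}\ge\nu(T,\cdot)\ge3\lambda$, so property (2) follows from (b) and Lemma \ref{patch}(2).
\end{proof}

\section{Proof of Theorem \ref{main}}

We now combine the results of \S3 and \S4.

\begin{proof}[Proof of Theorem \ref{main}]
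Assume (2), and let $\chi$ and $\omega$ be as in that statement. By Lemma \ref{linear}(3), $\cP_\chi(\omega)<n$. On the regular part of a subvariety $Z$ of dimension $m<n$ we therefore have
$$n\omega^m-m\omega^{m-1}\wedge\chi=\big(n-\tr_{\omega|_Z}(\chi|_Z)\big)\,\omega^m>0 .$$
Integrating over $Z$ gives (1).

Conversely, assume (1), and let $\chi\in\beta$ be given. After shrinking $\cM$ around $X$, we may assume that $\chi$ and a K\"ahler form $\omega_0\in\alpha$ are defined on $\cM$. We prove the following statement by induction on $\dim Z$.

\medskip

\noindent$(*)$ \emph{For every compact analytic subset $Z\subset X$, there is a smooth function $\psi$ with $\cP_\chi(\omega_0+\ddbar\psi)<n$ on a neighborhood of $Z$ in $\cM$.}

\medskip

By Lemma \ref{linear}(3), the case $Z=X$ is (2). If $Z$ is finite, $(*)$ follows from Lemma \ref{extend} with $S=\emptyset$ and $\varphi=0$. So let $\dim Z\ge1$, and take $\pi:Y\to Z$, $S$ and $D$ from Hironaka's theorem. Fix a K\"ahler form $\theta$ on $Y$. For small $t>0$,
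$$\alpha_t=\pi^*\alpha-t[D],\qquad\chi_t=\pi^*\chi+t\theta$$
are a K\"ahler class and a K\"ahler form on $Y$.

\medskip

\noindent\emph{Step 1: the current.} Let $Y_l$ be a component of $Y$ of dimension $m\ge1$, and let $Z_l=\pi(Y_l)$. As $t\to0$, the intersection numbers $\alpha_t^m$, $\alpha_t^{m-1}\cdot[\chi_t]$ and $[\chi_t]^m$ on $Y_l$ tend to the positive numbers $\alpha^m\cdot Z_l$, $\alpha^{m-1}\cdot\beta\cdot Z_l$ and $\beta^m\cdot Z_l$. Consider the quantities \eqref{sigma} for the pair $(\alpha_t,[\chi_t])$ on $Y_l$. If $m<n$, the limit of $s$ is less than $n$ by (1). If $m=n$, then $Z_l$ is a component of $X$, so the limit of $s$ is at most $n$ by \eqref{top}, while the limit of $\varepsilon$ is positive. We may therefore fix $t>0$ such that
$$\sigma_l:=\sigma\big(\alpha_t|_{Y_l},[\chi_t]|_{Y_l}\big)<n\qquad\text{for all }l.$$

Apply Theorem \ref{weak} on $Y_l$, and add the current of integration over $tD$ to the result. We obtain a closed positive current $T_l\in\pi^*\alpha$ on $Y_l$ with $\cP_{\chi_t}(T_l)\le\sigma_l$, whose Lelong numbers have a positive lower bound on $\Sigma_l=Y_l\cap\pi^{-1}(S)$. By the $\partial\overline\partial$-lemma, $T_l=\pi^*\omega_0+\ddbar u_l$ for some $u_l$.

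\medskip

\noindent\emph{Step 2: gluing.} Let $E_l\subsetneq Y_l$ be the analytic set that Theorem \ref{glue} attaches to $\chi_t$, $T_l$ and $\Sigma_l$. By the proper mapping theorem,
$$Z'=S\cup\bigcup_l\pi(E_l)$$
is a compact analytic set, and $\dim Z'<\dim Z$. By induction there is a smooth function $v$ with $\cP_\chi(\omega_0+\ddbar v)<n$ on a neighborhood of $Z'$ in $\cM$. Theorem \ref{glue}, applied with $\pi^*v$ on each $Y_l$, gives a smooth function $\varphi$ on $Y$ which equals $\pi^*v$ near $\pi^{-1}(S)$. At isolated points of $Y$ we set $\varphi=0$.

\medskip

\noindent\emph{Step 3: extension.} Identify $Y\setminus\pi^{-1}(S)$ with the submanifold $Z\setminus S$. On it we have $\chi\le\chi_t$, hence $\cP_\chi\le\cP_{\chi_t}$. The restriction of $\omega_0+\ddbar v$ to this submanifold also satisfies $\cP_\chi<n$ where it is defined. So every form in the convex combination of Theorem \ref{glue}(1) satisfies $\cP_\chi<n$, and Lemma \ref{linear}(1) gives
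$$\cP_\chi(\omega_0+\ddbar\varphi)<n\qquad\text{on }Z\setminus S .$$
Since $\pi$ is proper, $\varphi$ agrees with $v$ near $S$. Lemma \ref{extend} now yields $(*)$ for $Z$, which completes the induction.
\end{proof}

\end{document}
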